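\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Branching Algebras without Toric Degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the branching algebra of a pair of reductive groups need not be a flat deformation of any affine semigroup algebra, normal or not. For a subgroup $H$ containing the normalizer of a maximal torus, such a degeneration exists if and only if the component group of $H$ is abelian. For the group of $n\times n$ monomial matrices, whose branching multiplicities are generalized plethysm coefficients, there is none once $n\geq 3$, even for diagrams with two rows. For every non-abelian connected reductive group we also construct a family of cyclic modules whose multiplicities are not counted by any affine semigroup.
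\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $H\subset G$ be complex reductive groups. The Cartan product turns the sum of the multiplicity spaces $\Hom_H(W_\mu,V_\lambda)$ into a commutative graded algebra, the \emph{branching algebra}. Kim \cite{Kim} proved that, for classical groups of the same type and in a stable range, this algebra is a flat deformation of the semigroup algebra of Gelfand--Tsetlin patterns.

One would like such a description for every pair. Manon \cite[\S 1.2]{Man}, writing about connected groups, describes the ideal solution of a branching problem as a finitely generated semigroup which counts the multiplicities and is algebraically related to the branching algebra. Thus there are two questions about a family of multiplicities.
\begin{enumerate}
\item[(Q1)] Is it counted by an affine semigroup?
\item[(Q2)] Does its algebra degenerate, as a graded algebra, to an affine semigroup algebra?
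\end{enumerate}
The semigroups are not required to be normal. In this paper we find an obstruction for each question.

\subsection{}
Let $G$ be connected with maximal torus $T$, and let $H$ be a closed subgroup containing the normalizer $N_G(T)$. For a dominant weight $\mu$ of $G$, the highest weight vector of the irreducible $G$-module $V_\mu$ generates an irreducible $H$-module $W_\mu$. Every irreducible representation of the identity component $H^0$ occurs in exactly one $W_\mu$. The branching algebra for $(G,H)$ is
\[
B(G,H)=\bigoplus_{\lambda,\mu}\Hom_H(W_\mu,V_\lambda).
\]
We answer (Q2) for all these pairs.

\begin{thmA}
The algebra $B(G,H)$ has a toric degeneration in characteristic zero if and only if $H/H^0$ is abelian.
\end{thmA}

In particular there is none for $(G,N_G(T))$ when $G$ is simple of rank at least two, for $(Sp_{2n},Sp_2\wr\mathfrak S_n)$ with $n\geq3$, or for $(F_4,Spin_8.\mathfrak S_3)$. The negative statement covers all flat graded families, so it applies to every monomial order and every homogeneous valuation of full rank.

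\subsection{}
In contrast with \cite{Kim}, a bound on the length of the highest weights does not remove the obstruction. Let $P_{n,k}$ be the length $k$ branching algebra for the monomial matrices in $GL_n$, where $1\le k\le n$; see \S\ref{plethysm}. Its graded dimensions are the generalized plethysm coefficients
\[
\Big\langle s_\lambda,\ \prod_{i\geq1}h_{m_i}[h_i]\Big\rangle,\qquad \ell(\lambda)\leq k,\quad \sum_{i\ge1} m_i\leq n.
\]

\begin{thmB}
The algebra $P_{n,k}$ has a toric degeneration in characteristic zero if and only if $k=1$ or $n\leq2$. If $k\geq2$ and $n\geq4$, it has none in any residue characteristic.
\end{thmB}

\subsection{}
The two questions are different: for $(SL_3,N(T))$ the answer to (Q1) is yes and the answer to (Q2) is no (Corollary \ref{SL3}). Our second obstruction shows that (Q1) can fail too, and it applies to connected groups.

Given $H\subset G$ and any Borel subgroup of $G$, let $M_\lambda\subset V_\lambda$ be the $H$-submodule generated by a highest weight vector. For a diagonal subgroup these are the Kostant--Kumar modules. If the Borel subgroup has a dense $H$-orbit in the flag variety, then $M_\lambda=V_\lambda$.

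\begin{thmC}
Every non-abelian connected reductive group $H$ embeds in a product $G$ of general linear groups so that, for a suitable Borel subgroup of $G$, no affine semigroup counts the multiplicities of irreducible $H$-modules in the modules $M_\lambda$.
\end{thmC}

\subsection{}
Toric degenerations are known for flag varieties and spherical varieties \cite{Cal,AB}, for the stable branching algebras of most classical symmetric pairs \cite{HJLTW}, and for Levi and diagonal subgroups \cite{Man}. Fei \cite{Fei} recently obtained polyhedral bases for several more pairs, including $(E_6,F_4)$.

The negative results closest to ours are of three kinds. Kahle and Micha{\l}ek \cite{KM} showed that some stretched plethysm coefficients are not Ehrhart functions, which excludes normal semigroups. Reichstein \cite{Rei} and Thi\'ery and Thomass\'e \cite{TT} showed that certain invariant rings of finite groups have no finite SAGBI basis, which concerns monomial orders in fixed coordinates. Ilten and Wrobel \cite{IW} showed that the cone over a very general rational plane curve of degree greater than three has no homogeneous valuation of full rank with finitely generated value semigroup.

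Ilten and Wrobel also observed that finite generation forces the value cone over a boundary ray of the weight cone to be the limit of the nearby ones. Both of our arguments rest on this kind of comparison. The first combines it with the classical fact that tame inertia groups are abelian.

We do not settle (Q1) or (Q2) for the full branching algebra of a connected subgroup. That algebra is normal, and both obstructions use the failure of normality along the boundary of the weight cone.

\subsection{}
Section 2 fixes the terminology and proves the first obstruction for abstract graded algebras. Theorems A, B and C are proved in Sections 3, 4 and 5.

\section{Affine Semigroups and Degenerations}

\subsection{}
An \emph{affine semigroup} is a finitely generated submonoid $S$ of a lattice. We write $\ZZ S$ for the group and $\RR_{\geq0}S$ for the cone that it generates. We use the following standard facts \cite[Chapter 2]{BG}.

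\begin{lemma}\label{facts}
\begin{enumerate}
\item If $S$ is affine, then $s+(\RR_{\geq0}S\cap\ZZ S)\subset S$ for some $s\in S$.
\item The intersection of an affine semigroup with a subgroup of the ambient lattice is affine.
\item A submonoid of a lattice is affine if its cone is generated by finitely many of its elements.
\end{enumerate}
\end{lemma}

Let $\Lambda$ be a lattice. A grading of $S$ is a homomorphism $\deg:S\to\Lambda$, and $S_u$ denotes its fiber over $u$. We say that $S$ \emph{counts} a function $h$ on $\Lambda$ if $\#S_u=h(u)$ for all $u$.

\subsection{}
By a \emph{graded algebra} we mean a commutative $\Lambda$-graded domain over $\CC$ with finite dimensional components.

\begin{definition}\label{degeneration}
A toric degeneration of a graded algebra $B$ consists of a field $K\supset\CC$, a valuation ring $(\OO,\mm)$ of $K$ with residue field $\Bbbk$, and a graded $\OO$-subalgebra $\cB\subset B\otimes K$, such that
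\begin{enumerate}
\item each $\cB_u$ is a finitely generated $\OO$-module which spans $B_u\otimes K$;
\item $\cB/\mm\cB\cong\Bbbk[S]$ as graded algebras, for a graded affine semigroup $S$.
\end{enumerate}
Its characteristic is the characteristic of $\Bbbk$.
\end{definition}

Finitely generated torsion free $\OO$-modules are free, so $S$ counts the function $\dim B_u$. The degenerations obtained from Rees algebras have $\OO=\CC[t]_{(t)}$. They include those given by a finite SAGBI basis or by a homogeneous valuation of full rank with finitely generated value semigroup \cite{And}.

We do not require $\CC\subset\OO$. Since valuations extend to any field extension, the definition covers every flat graded family of finite type over a discrete valuation ring whose generic fiber becomes isomorphic to $B$ over a common extension field. Families of mixed characteristic are included.

\subsection{}
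We now prove the first obstruction. Let $B\subset R$ be graded algebras, and let $\phi:\Lambda\to\ZZ$ be a linear form with $\phi(u)\geq0$ whenever $R_u\neq0$. A superscript $\circ$ denotes the part on which $\phi$ vanishes; for instance $R^\circ=\bigoplus_{\phi(u)=0}R_u$.

\begin{theorem}\label{obstruction}
Assume that
\begin{enumerate}
\item[(a)] $gR^\circ\subset B$ for some nonzero homogeneous $g\in B$;
\item[(b)] a finite group $\Gamma$ acts faithfully on the algebra $R^\circ$, preserving degrees and fixing $B^\circ$ pointwise.
\end{enumerate}
If $B$ has a toric degeneration of characteristic zero, then $\Gamma$ is abelian. If it has one of characteristic $p>0$, then $[\Gamma,\Gamma]$ is a $p$-group.
\end{theorem}

\begin{proof}
Fix a degeneration as in Definition \ref{degeneration}. After extending $\OO$ to an algebraic closure of $K$, we may assume that $\Bbbk$ is algebraically closed. Put $M=\ZZ S$ and let $\Bbbk(M)$ be the fraction field of $\Bbbk[S]$. A bar denotes reduction modulo $\mm$.

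Call $b\in\cB_u$ \emph{primitive} if $\bar b\neq0$. Every nonzero homogeneous element of $B\otimes K$ has the form $cb$ with $c\in K$ and $b$ primitive, and it lies in $\cB$ exactly when $c\in\OO$. Products of primitive elements are primitive, because $\Bbbk[S]$ is a domain. We rescale $g$ to be primitive.

\smallskip
\emph{Step 1: a model for $R^\circ$.} For $\phi(u)=0$ put
\[
\cR_u=\{f\in R_u\otimes K:\ gf\in\cB\},\qquad \cR=\bigoplus_{\phi(u)=0}\cR_u .
\]
By (a), $g\cR_u$ is the intersection of $\cB_{u+\deg g}$ with the subspace $g(R_u\otimes K)$. The quotient $\cB_{u+\deg g}/g\cR_u$ is torsion free, hence free, so $g\cR_u$ is a direct summand. Thus $\cR_u$ is free of finite rank, it spans $R_u\otimes K$, and $g\cR_u\cap\mm\cB=\mm g\cR_u$.

Let $f,f'\in\cR$ be nonzero and homogeneous. By (a) we can write $gff'=cb$ with $b$ primitive. Then $c\cdot gb=(gf)(gf')\in\cB$ and $gb$ is primitive, so $c\in\OO$. Hence $\cR$ is an algebra. It contains $\cB^\circ$, and the map
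\[
\overline{\cR}=\cR/\mm\cR\longrightarrow\Bbbk(M),\qquad f\longmapsto\overline{gf}/\bar g,
\]
is an injective ring homomorphism which is the identity on $\Bbbk[S^\circ]$. In particular $\overline\cR$ is a domain.

\smallskip
\emph{Step 2: $\cR$ is integral over $\cB^\circ$.} The function $\phi\circ\deg$ is non-negative on $S$. Fix a finite set of generators of $S$. Those on which the function vanishes generate $S^\circ$, and the others occur with bounded multiplicity in any element on which it has a given value. So the monomials on which it equals $\phi(\deg g)$ span a finite module over the noetherian ring $\Bbbk[S^\circ]$.

This module contains $\bar g\,\overline\cR$, so $\overline\cR$ is finite over $\Bbbk[S^\circ]$. Lift finitely many homogeneous module generators to $\cR$. By Nakayama's lemma, applied to each $\cR_u$, the lifts generate $\cR$ as a $\cB^\circ$-module.

\smallskip
\emph{Step 3: $\cR$ is stable under $\Gamma$.} Let $f\in\cR_u$ and $\gamma\in\Gamma$. By Step 2 and (b), $\gamma f$ satisfies a monic equation, say of degree $N$, with coefficients in $\cB^\circ$. Suppose $\gamma f\notin\cR$. Then $\gamma f=c^{-1}r$ with $c\in\mm$ and $r\in\cR_u\setminus\mm\cR_u$. Multiplying the equation by $c^N$ gives $\bar r^N=0$, which is impossible in a domain.

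\smallskip
\emph{Step 4: commutators act trivially on $\overline\cR$.} Let $E\subset\Bbbk(M)$ be the fraction field of $\overline\cR$. Put $M^\circ=\ZZ S^\circ$ and $M'=M\cap\QQ M^\circ$. The field $E$ is algebraic over $\Bbbk(M^\circ)$, and $\Bbbk(M)$ is purely transcendental over $\Bbbk(M')$. Therefore
\[
\Bbbk(M^\circ)\subset E\subset\Bbbk(M').
\]
The field $\Bbbk(M')$ is obtained from $\Bbbk(M^\circ)$ by adjoining roots of monomials. As $\Bbbk$ is algebraically closed, this extension is normal. Its automorphisms multiply each monomial by a root of unity, so they commute. By Step 3, each element of $\Gamma$ gives an automorphism of $E$ over $\Bbbk(M^\circ)$, and this extends to $\Bbbk(M')$. Hence $[\Gamma,\Gamma]$ acts trivially on $E$.

\smallskip
Finally, let $\gamma\in[\Gamma,\Gamma]$ have order $q$ invertible in $\Bbbk$. The idempotent $q^{-1}\sum_{i=1}^q\gamma^i$ on the free module $\cR_u$ is the identity modulo $\mm$. It is therefore invertible, so it is the identity. Thus $\gamma$ acts trivially on $R^\circ$, and $\gamma=1$. Both assertions follow.
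\end{proof}

\section{Branching Algebras for $N_G(T)\subset H\subset G$}

In this section $G$ is connected and reductive, with maximal torus $T$, roots $\Phi$, Weyl group $W$, and maximal unipotent subgroup $U$ corresponding to $\Phi^+$. The letters $\lambda,\mu$ denote dominant weights of $G$. The flag algebra $\cF_G=\bigoplus_\lambda V_\lambda$, with the Cartan product, is a finitely generated normal domain. We choose highest weight vectors $v_\lambda$ with $v_\lambda v_\mu=v_{\lambda+\mu}$.

\subsection{}\label{structure}
Let $H$ be a closed subgroup containing $N_G(T)$. The set $\Phi_H$ of roots of $H^0$ is stable under $W$. So it is symmetric, $H^0$ is reductive, and its Weyl group $W_H$ is normal in $W$. Conjugacy of maximal tori gives $H=N_G(T)H^0$, and hence $H/H^0\cong W/W_H$.

Let $\Gamma\subset W$ be generated by the simple reflections $s_\alpha$ with $\alpha\notin\Phi_H$. Each of them preserves $\Phi^+\setminus\{\alpha\}$ and $\Phi_H$. So $\Gamma$ preserves $\Phi_H\cap\Phi^+$, and $\Gamma\cap W_H=1$. The other simple reflections lie in $W_H$. Therefore
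\[
W=W_H\rtimes\Gamma,\qquad H/H^0\cong\Gamma .
\]
The preimage $N_\Gamma\subset N_G(T)$ of $\Gamma$ normalizes $U_H=U\cap H^0$. The decomposition of $W$ also shows that each $\Gamma$-orbit of dominant weights of $H^0$ contains exactly one dominant weight of $G$.

\subsection{}
Let $\Gamma_\mu$ be the stabilizer of $\mu$ in $\Gamma$, and let $N_\mu\subset N_\Gamma$ be its preimage. The group $N_\mu$ acts on $v_\mu$ by a character $\chi_\mu$.

The span $W_\mu$ of $Hv_\mu$ is the sum of the irreducible $H^0$-modules whose highest weights lie in $\Gamma\mu$, each occurring once. The group $H$ permutes these summands transitively. So $W_\mu$ is irreducible and is induced from $H^0N_\mu$. By Frobenius reciprocity, evaluation at $v_\mu$ identifies $\Hom_H(W_\mu,V_\lambda)$ with the subspace $B_{\lambda,\mu}$ of $R_{\lambda,\mu}$, where
\begin{align*}
R_{\lambda,\mu}&=\{f\in V_\lambda^{U_H}:\ f\text{ has weight }\mu\},\\
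B_{\lambda,\mu}&=\{f\in R_{\lambda,\mu}:\ nf=\chi_\mu(n)f\text{ for all }n\in N_\mu\}.
\end{align*}
Since the weights are dominant, $N_{\mu+\mu'}=N_\mu\cap N_{\mu'}$, and $\chi_{\mu+\mu'}=\chi_\mu\chi_{\mu'}$ on this group. Hence the sums $R=\bigoplus R_{\lambda,\mu}$ and $B=\bigoplus B_{\lambda,\mu}$ are subalgebras of $\cF_G$.

\begin{definition}
The branching algebra $B(G,H)$ is the algebra $B$, graded by the pairs $(\lambda,\mu)$.
\end{definition}

Equivalently, $B=(\cF_G\otimes\bigoplus_\mu W_\mu^*)^H$, which is the usual formula for connected groups. The second factor is a quotient algebra of $\bigoplus_\mu V_\mu^*$, so $B$ is finitely generated.

\subsection{}
We first prove the negative half of Theorem A.

\begin{theorem}\label{necessity}
If $B(G,H)$ has a toric degeneration of characteristic zero, then $H/H^0$ is abelian. If it has one of characteristic $p$, then the commutator subgroup of $H/H^0$ is a $p$-group.
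\end{theorem}

\begin{proof}
We apply Theorem \ref{obstruction} with $\phi(\lambda,\mu)=\sum_{\alpha>0}\langle\mu,\alpha^\vee\rangle$. Let $2\rho$ be the sum of the positive roots and take $g=v_{2\rho}$. The weight $\mu+2\rho$ has trivial stabilizer, so
\[
gR_{\lambda,\mu}\subset R_{\lambda+2\rho,\,\mu+2\rho}=B_{\lambda+2\rho,\,\mu+2\rho}.
\]
This gives (a).

If $\phi(\lambda,\mu)=0$, then $\mu$ is a character of $G$, $N_\mu=N_\Gamma$, and $\chi_\mu$ is the restriction of $\mu$. The rule $f\mapsto\mu(n)^{-1}nf$ on $R_{\lambda,\mu}$ defines an action of $\Gamma=N_\Gamma/T$ on the algebra $R^\circ$, with invariants $B^\circ$. The algebra $R^\circ$ contains $\bigoplus_\lambda R_{\lambda,0}=\bigoplus_\lambda V_\lambda^{H^0}$. The group $H/H^0$ acts faithfully on this space, because it acts faithfully by right translations on
\[
\CC[G/H^0]=\bigoplus_\lambda V_\lambda^*\otimes V_\lambda^{H^0}.
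\]
This gives (b).
\end{proof}

For $H=N_G(T)$ the larger algebra $R$ does have a toric degeneration, by \cite{Cal}. It differs from $B$ only in the degrees where $\mu$ is singular.

\subsection{}
For the converse, let $L$ be the field of quotients $f/f'$ of elements of $R$ of equal degree. Multiplying $f$ and $f'$ by a power of $v_{2\rho}$ shows that $B$ and $\cF_G^{U_H}$ give the same field. In particular $\Gamma$ acts on $L$.

The elements of $L$ are $TU_H$-invariant rational functions on the flag variety. Put $\Psi=\Phi^+\setminus\Phi_H$. The quotient of the open $U$-orbit by $U_H$ is an affine space on which $T$ acts with weights $\Psi$. Therefore
\begin{equation}\label{trdeg}
\operatorname{tr.deg}L\leq\#\Psi-\operatorname{rank}\Psi .
\end{equation}
If the transcendence degree is one, then $L=\CC(\mathbb P^1)$ by L\"uroth's theorem. The next proof adapts to $B$ the description of normal algebras of complexity one by divisors on a curve; compare \cite{IM}.

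\begin{proposition}\label{complexityone}
Suppose that $\operatorname{tr.deg}L\leq1$.
\begin{enumerate}
\item An affine semigroup counts the multiplicities $\dim B_{\lambda,\mu}$.
\item If $\Gamma$ is cyclic, then $B$ has a toric degeneration over $\CC[t]_{(t)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $u$ in the group generated by the degrees of $B$, choose quotients $z^u$ of homogeneous elements, of degree $u$, with $z^uz^{u'}=z^{u+u'}$. If $L=\CC$, then $B$ is spanned by some of the $z^u$ and is itself an affine semigroup algebra. So assume $L=\CC(\mathbb P^1)$. For $P\in\mathbb P^1$ and $0\neq f\in B_u$, put
\[
o_P(f)=\ord_P(f/z^u),\qquad a_P(u)=\min_{0\neq f\in B_u}o_P(f),\qquad d(u)=-\sum_Pa_P(u).
\]

Let $f_1,\dots,f_r$ be homogeneous generators of $B$, with degrees $u_1,\dots,u_r$ generating a cone $\sigma$. Then $a_P(u)$ is the minimum of $\sum n_io_P(f_i)$ over the non-negative integers $n_i$ with $\sum n_iu_i=u$. It vanishes identically for all but finitely many $P$. Let $\tilde a_P(u)$ be the same minimum over non-negative real $n_i$. It is finite because monomials of degree zero are constant. The function $\tilde a_P$ is convex and rational piecewise linear on $\sigma$. We have $\tilde a_P\leq a_P$, with equality at all sufficiently divisible multiples of any rational point of $\sigma$. Put $\tilde d=-\sum_P\tilde a_P$.

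Fix $u=(\lambda,\mu)$ and $0\neq f\in B_u$. Write $L^{\Gamma_\mu}=\CC(y)$ and $e(u)=[L:\CC(y)]$. We have
\[
B_u=\{qf:\ q\in\CC(y),\ qf\in\cF_G\}.
\]
As $\cF_G$ is normal, the condition on $q$ is $\nu(q)\geq-\nu(f)$ for the valuations $\nu$ of its height one primes. Each $\nu$ restricts on $\CC(y)$ to zero or to a multiple of the order at a point. So the functions $q$ form a Riemann--Roch space on the $y$-line. Consequently, for any choice of the coordinate $y$, the space $B_u$ has a basis
\begin{equation}\label{basis}
f_0,\ f_0y,\ \dots,\ f_0y^m.
\end{equation}
It follows that $d(u)=m\,e(u)$.

(1) Consider the set
\[
S=\{(u,j):\ B_u\neq0,\ 0\leq j\leq d(u),\ j\in e(u)\ZZ\}.
\]
It counts $\dim B_u$ by (\ref{basis}). It is closed under addition, since $d$ is superadditive and $e(u+u')$ divides both $e(u)$ and $e(u')$. It lies in the rational polyhedral cone $\{u\in\sigma,\ 0\leq j\leq\tilde d(u)\}$ and meets every rational ray of that cone. By Lemma \ref{facts}(3) it is affine.

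(2) The cyclic group $\Gamma$ fixes a point $Q\in\mathbb P^1$, and each extension $L/L^{\Gamma_\mu}$ is totally ramified at $Q$. Choose $y$ in (\ref{basis}) to vanish at $Q$. Then $o_Q$ takes on $B_u$ the $m+1$ values $a_Q(u)+j\,e(u)$ with $0\leq j\leq m$. The semigroup $S'$ of the pairs $(\deg f,o_Q(f))$ thus lies in the rational polyhedral cone
\[
\Big\{(u,j):\ u\in\sigma,\ \tilde a_Q(u)\leq j\leq-\sum_{P\neq Q}\tilde a_P(u)\Big\}.
\]
It meets every rational ray in the upper and lower boundaries, so it is affine. The $\CC[t]_{(t)}$-span of the elements $t^{-o_Q(f)}f$ is an algebra with finitely generated graded components. Taking leading coefficients at $Q$ identifies its reduction modulo $t$ with $\CC[S']$.
\end{proof}

\subsection{}
We can now complete the classification.

\begin{proof}[Proof of Theorem A]
By Theorem \ref{necessity}, it remains to construct a degeneration when $\Gamma$ is abelian. Take a finite cover of $G$ of the form $Z\times\prod G_i$, with $Z$ a torus and the $G_i$ simple and simply connected. By \S\ref{structure}, the preimage of $H$ is a product $Z\times\prod H_i$. Thus $B(G,H)$ consists of the components of $\CC[Z]\otimes\bigotimes B(G_i,H_i)$ whose degrees lie in a sublattice. By Lemma \ref{facts}(2), it suffices to find degenerations over $\CC[t]_{(t)}$ for the simple factors.

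So let $G$ be simple and $H\neq G$. Then $\Phi_H$ is empty or is a single $W$-orbit. When there are two root lengths, some long root is a sum of two short roots, so $\Phi_H$ cannot be the set of short roots. Hence either $\Gamma=W$, or $\Gamma$ is generated by the short simple reflections. The possibilities are as follows.
\[
\begin{array}{lll}
G&H^0&\Gamma\\ \hline
\text{any}&T&W\\
Spin_{2n+1},\ n\geq2&Spin_{2n}&\mathfrak S_2\\
Sp_{2n},\ n\geq3&(Sp_2)^n&\mathfrak S_n\\
F_4&Spin_8&\mathfrak S_3\\
G_2&SL_3&\mathfrak S_2
\end{array}
\]
The group $\Gamma$ is abelian only for $SL_2$ in the first row and in the second and last rows. In these cases it is cyclic, and the bound (\ref{trdeg}) equals $0$, $0$ and $1$ respectively. So Proposition \ref{complexityone}(2) applies. It also applies when $H=G$.
\end{proof}

For $(SL_3,N(T))$ the bound (\ref{trdeg}) equals one and $\Gamma=\mathfrak S_3$. Theorem \ref{necessity} and Proposition \ref{complexityone}(1) give the following.

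\begin{corollary}\label{SL3}
The algebra $B(SL_3,N(T))$ has the graded dimensions of an affine semigroup algebra, but it has no toric degeneration in characteristic zero.
\end{corollary}

\section{Branching Algebras for the Monomial Group}

\subsection{}\label{plethysm}
Let $1\leq k\leq n$, let $\mathsf M_{n,k}$ be the space of $n\times k$ matrices $(x_{ij})$, and let $U_k\subset GL_k$ be the upper unitriangular group. By $GL_n$--$GL_k$ duality \cite{GW}, the algebra
\[
\cF_{n,k}=\CC[\mathsf M_{n,k}]^{U_k}
\]
is the sum of the $GL_n$-modules $V_\lambda$ for the partitions $\lambda$ with $\ell(\lambda)\leq k$.

For a partition $\mu=(\mu_1,\dots,\mu_n)$, let $V_\lambda(\mu)$ be the weight space of weight $\mu$, and let $\mathfrak S_\mu$ be the group of permutation matrices fixing $\mu$.

\begin{definition}
The length $k$ branching algebra for the monomial group is the subalgebra
\[
P_{n,k}=\bigoplus_{\lambda,\mu}V_\lambda(\mu)^{\mathfrak S_\mu}\subset\cF_{n,k}.
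\]
\end{definition}

The $(\lambda,\mu)$ component is the multiplicity space in $V_\lambda$ of the irreducible representation of $\CC^*\wr\mathfrak S_n$ spanned by the permutations of the monomial $y_1^{\mu_1}\cdots y_n^{\mu_n}$. Thus we use the trivial character of $\mathfrak S_\mu$ in place of $\chi_\mu$.

The $\mu$-weight space of $\CC[\mathsf M_{n,k}]$ is $\bigotimes_jS^{\mu_j}\CC^k$. If $\mu$ has $m_i$ parts equal to $i$, then its $\mathfrak S_\mu$-invariants form the $GL_k$-module $\bigotimes_iS^{m_i}(S^i\CC^k)$. Hence
\[
\dim V_\lambda(\mu)^{\mathfrak S_\mu}=\Big\langle s_\lambda,\ \prod_{i\geq1}h_{m_i}[h_i]\Big\rangle .
\]

\subsection{}
Theorem \ref{obstruction} applies to this algebra as it stands.

\begin{proof}[Proof of Theorem B]
If $k=1$ or $n\leq2$, all components have dimension at most one. The algebra is finitely generated, being the invariant ring of the monomial group in the tensor product of $\cF_{n,k}$ with a finitely generated algebra, as in Section 3. So it is an affine semigroup algebra, as in the case $L=\CC$ of Proposition \ref{complexityone}.

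Let $k\geq2$ and $n\geq3$. Take $R=\bigoplus V_\lambda(\mu)$, summed over the same partitions, and $\phi(\lambda,\mu)=\mu_1-\mu_n$. The element $g=\prod_jx_{j1}^{\,n-j}$ of $\cF_{n,k}$ has weight $(n-1,\dots,1,0)$. Adding this weight to a partition makes all $n$ entries distinct, so $gR\subset P_{n,k}$.

The group $\mathfrak S_n$ acts on $R^\circ$ with invariants $P_{n,k}^\circ$. The action is faithful, because $V_{(n-1,1)}(1^n)$ is the reflection representation of $\mathfrak S_n$. The commutator subgroup of $\mathfrak S_n$ is the alternating group. It is nontrivial for $n\geq3$, and its order is divisible by $6$ for $n\geq4$. Theorem \ref{obstruction} gives both negative assertions.
\end{proof}

\section{Multiplicities Not Counted by Affine Semigroups}

\subsection{}
The second obstruction uses only the graded dimensions. Consider the three pencils of binary forms
\begin{align*}
(P_1,Q_1)&=(x^2,\ y^2),\\
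(P_2,Q_2)&=((x+y)^3,\ xy^2),\\
(P_3,Q_3)&=(y^4,\ x(x+y)^3).
\end{align*}
They have no base points, their degrees are $(e_1,e_2,e_3)=(2,3,4)$, and
\begin{equation}\label{relation}
P_1P_2P_3=Q_1Q_2Q_3 .
\end{equation}
Let $A\subset\CC[x,y,t_1,t_2,t_3]$ be generated by the six elements $P_it_i$ and $Q_it_i$. We grade it by $\ZZ^3$, giving $t_i$ the standard basis vector $\varepsilon_i$ as its degree. Put
\[
h(u)=\dim A_u,\qquad |u|=2u_1+3u_2+4u_3.
\]

\begin{lemma}\label{hilbert}
Let $u\in\ZZ_{\geq0}^3$ and $m\geq0$.
\begin{enumerate}
\item We have $h(u)\leq|u|+1$ and $h(m\varepsilon_i)=m+1$.
\item If all $u_i$ are positive, then $h(mu)/m$ tends to $|u|$ as $m\to\infty$.
\item We have $h(1,1,1)\leq7$.
\end{enumerate}
\end{lemma}

\begin{proof}
The component $A_u$ is a space of binary forms of degree $|u|$, and $P_i,Q_i$ are algebraically independent. This gives (1).

In (2), the linear system $A_u$ has no base points. The function field of its image curve contains $P_1/Q_1$ and $P_2/Q_2$, which have the coprime degrees $2$ and $3$. So $\mathbb P^1$ maps birationally onto a curve of degree $|u|$, and $m\mapsto h(mu)$ is the Hilbert function of that curve.

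For (3), eight products span $A_{(1,1,1)}$, and two of them coincide by (\ref{relation}).
\end{proof}

\begin{theorem}\label{numerical}
No affine semigroup counts the function $h$.
\end{theorem}

\begin{proof}
Suppose that $S$ does, and let $M_0$ be the kernel of $\deg:\ZZ S\to\ZZ^3$. If $a,b\in M_0$ were linearly independent, we could choose $s\in S$ with $s+a,s+b\in S$. Then $h(m\deg s)\geq\binom{m+2}{2}$ for all $m$, contrary to Lemma \ref{hilbert}(1). Since $h(\varepsilon_1)=2$, it follows that $M_0\cong\ZZ$.

Write $S_{\varepsilon_i}=\{s_i,s_i+d_i\}$ with $d_i\in M_0=\ZZ$ positive. We identify $\ZZ S$ with $\ZZ^3\times\ZZ$ so that $s_i=(\varepsilon_i,0)$, and regard each $S_u$ as a set of integers. As $h(m\varepsilon_i)=m+1$, we have
\begin{equation}\label{edge}
S_{m\varepsilon_i}=\{0,d_i,\dots,md_i\}.
\end{equation}

The nonzero elements of $S$ have nonzero degrees in $\ZZ^3_{\geq0}$. So the fiber of the cone $\RR_{\geq0}S$ over $u\in\RR_{\geq0}^3$ is a bounded interval. Let $w(u)$ be its length. Because the cone is polyhedral, the end points of the interval are a maximum and a minimum of finitely many linear functions of $u$. Hence $w$ is continuous on the \emph{closed} orthant.

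Only generators whose degrees are multiples of $\varepsilon_i$ contribute to the fiber over $\varepsilon_i$. So (\ref{edge}) gives $w(\varepsilon_i)=d_i$.

Now let $u$ be a positive integer vector, and take $s$ as in Lemma \ref{facts}(1). For large $m$,
\[
w(mu-\deg s)-1\leq h(mu)\leq w(mu)+1.
\]
Dividing by $m$ and using Lemma \ref{hilbert}(2), we obtain $w(u)=|u|$. By continuity, $(d_1,d_2,d_3)=(2,3,4)$. Therefore $S_{(1,1,1)}$ contains
\[
\{0,2\}+\{0,3\}+\{0,4\}=\{0,2,3,4,5,6,7,9\}.
\]
This set has eight elements, which contradicts Lemma \ref{hilbert}(3).
\end{proof}

Nothing in this subsection depends on the characteristic. Over any algebraically closed field, the same six elements generate a domain whose multigraded Hilbert function is not that of an affine semigroup algebra.

\subsection{}
It remains to realize $h$ by multiplicities.

\begin{proof}[Proof of Theorem C]
Write $E_\mu$ for the irreducible $H$-module of highest weight $\mu$, and let $\cF_H=\bigoplus E_\mu$ be the flag algebra of $H$. Choose $\omega$ with $\dim E_\omega\geq2$, and linearly independent $x,y\in E_\omega$. Since $\cF_H$ is a graded domain and binary forms factor into linear forms, $x$ and $y$ are algebraically independent. We may thus regard $P_i$ and $Q_i$ as elements of $E_{e_i\omega}$.

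For $i=1,2,3$, let $C_i$ be a trivial $H$-module with basis $a_i,b_i$, and set
\[
Y_i=E_{e_i\omega}\otimes C_i,\qquad v_i=P_i\otimes a_i+Q_i\otimes b_i .
\]
Let $Y_0$ be a faithful $H$-module and $G=\prod_{i=0}^3GL(Y_i)$. Choose a Borel subgroup of $G$ for which $v_1,v_2,v_3$ are highest weight vectors, with weights $\varpi_1,\varpi_2,\varpi_3$. The weight $\lambda(u)=\sum u_i\varpi_i$ is dominant exactly when $u\in\ZZ_{\geq0}^3$. In that case
\[
V_{\lambda(u)}=\bigotimes_{i=1}^3S^{u_i}Y_i,\qquad v_{\lambda(u)}=\bigotimes_{i=1}^3v_i^{u_i}.
\]

Multiplication in $\cF_H$ gives a surjection of $H$-modules
\[
V_{\lambda(u)}\longrightarrow E_{|u|\omega}\otimes C,\qquad C=\bigotimes_{i=1}^3S^{u_i}C_i .
\]
The weight $|u|\omega$ is the highest $H$-weight of $V_{\lambda(u)}$, and its weight space has dimension $\dim C$. So this surjection is the projection onto the isotypic component of type $E_{|u|\omega}$. It sends $v_{\lambda(u)}$ to
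\[
\prod_{i=1}^3(P_ia_i+Q_ib_i)^{u_i}.
\]
The multiplicity of $E_{|u|\omega}$ in the module generated by a tensor in $E_{|u|\omega}\otimes C$ is the rank of that tensor. Here the coefficients of the monomials in the $a_i$ and $b_i$ span $A_u$. Hence $E_{|u|\omega}$ occurs in $M_{\lambda(u)}$ exactly $h(u)$ times.

Suppose that an affine semigroup counted the multiplicities of all $E_\mu$ in all $M_\lambda$. By Lemma \ref{facts}(2), its elements with degrees in the lattice $\{(\lambda(u),|u|\omega):u\in\ZZ^3\}$ would form an affine semigroup counting $h$. This contradicts Theorem \ref{numerical}.
\end{proof}

For $H=SL_2$ the factor $GL(Y_0)$ is not needed, and we may take $G=GL_6\times GL_8\times GL_{10}$.

\end{document}
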